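\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\hH}{\widehat H}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Modular forms of degree three]{The ring of modular forms of degree three\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ring of Siegel modular forms of degree $3$ in characteristic $p$ is shown to be the reduction of the ring over $\ZZ$ if and only if $p\geq 5$. These are also exactly the characteristics in which it is Cohen--Macaulay. For $p\geq5$ all cusp forms lift to cusp forms, except in weight $10$ and characteristic $5$. In characteristic $3$ we describe the ring and count asymptotically the forms that do not lift.
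\end{abstract}

\maketitle

\section{Introduction}

Write $L$ for the determinant of the Hodge bundle on the stack $\A_g$ of principally polarized abelian varieties of dimension $g$. For $g\geq 2$ and a commutative ring $\FF$, the Siegel modular forms of degree $g$ over $\FF$ make up the graded ring
$$
\R_g(\FF)=\bigoplus_k H^0(\A_g\otimes\FF,L^k)\,.
$$
For $g=1$ one also asks for regularity at the cusp. By the $q$-expansion principle \cite[Ch.~V]{FC}, the ring $\R_g(\ZZ)$ consists of the classical forms with integral Fourier coefficients. For every prime $p$ there is an injective reduction map
$$
\R_g(\ZZ)\otimes\FF_p\longrightarrow \R_g(\FF_p)\,.
$$
The basic question is for which $p$ it is surjective, and what happens at the other primes.

For $g\leq 2$ the answer is known: the map is surjective precisely for $p\geq 5$. In degree $1$ this is in Deligne's formulaire \cite{Deligne}. In degree $2$ the ring over $\ZZ$ is due to Igusa \cite{Igusa} and the case $p\geq5$ to Ichikawa \cite{Ichikawa}. The ring $\R_2(\FF_3)$ was found by van der Geer \cite{vdG}, and $\R_2(\FF_2)$ by Cl\'ery and van der Geer \cite{CvdG1}.

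In degree $3$, Tsuyumine \cite{Tsuyumine} gave generators of $\R_3(\CC)$ and its generating function
\begin{equation}\label{tsu}
\frac{(1+t^2)\,N(t)}{(1-t^4)(1-t^{12})^2(1-t^{14})(1-t^{18})(1-t^{20})(1-t^{30})}\,.
\end{equation}
Here $N=1-t^2+t^4+t^{10}+3t^{16}-\cdots+t^{112}$ is a palindromic polynomial. It is written out in \cite{LR}, where Lercier and Ritzenthaler find a minimal set of $19$ generators. Runge \cite{Runge} showed that
$$
\R_3(\CC)=\CC[x_a : a\in\FF_2^3]^G/(J)\,,
$$
where the $x_a$ have weight $1/2$, the group $G$ has order $2^{17}\cdot3^4\cdot5\cdot7$, and $J$ is a polynomial of degree $16$. We recall $G$ and $J$ in Section~2.

Less is known in characteristic $p$. Stroh \cite{Stroh} proved that cusp forms of degree $3$, weight $k>4$ and level $n\geq3$ prime to $p$ lift if $p>5$. By averaging, this gives the same in level one for $p>7$. Recently Cl\'ery and van der Geer \cite{CvdG2} determined the ring of hyperelliptic modular forms of genus $3$ in characteristic $0$ and recovered the generators of $\R_3(\CC)$ from it. Their results on the Cohen--Macaulay property and the generating function of the hyperelliptic ring also hold for $p>7$. The primes $2,3,5,7$ that are left out are those for which a principally polarized abelian threefold can have an automorphism of order $p$.

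This paper settles the question in degree $3$ for all primes.

\begin{theorem}\label{main}
For a prime $p$ the following are equivalent:
\begin{enumerate}
\item $p\geq 5$;
\item the map $\R_3(\ZZ)\otimes\FF_p\to\R_3(\FF_p)$ is an isomorphism;
\item the ring $\R_3(\FF_p)$ is Cohen--Macaulay.
\end{enumerate}
For $p\geq 5$ the ring $\R_3(\FF_p)$ is Gorenstein with generating function \eqref{tsu}, and
$$
\R_3(\overline{\FF}_p)=\overline{\FF}_p[x_a]^G/(J)\,.
$$
For every $\ZZ[1/6]$-algebra $\FF$ we have $\R_3(\FF)=\R_3(\ZZ)\otimes\FF$.
\end{theorem}

Let $M_k(\FF)$ be the part of weight $k$ of $\R_3(\FF)$, and $S_k(\FF)$ the submodule of cusp forms. For cusp forms there is exactly one exception.

\begin{theorem}\label{cusp}
Let $p\geq 5$. Then $S_k(\FF_p)=S_k(\ZZ)\otimes\FF_p$ unless $(p,k)=(5,10)$. The space $S_{10}(\FF_5)$ has dimension $1$, whereas $S_{10}(\ZZ)=(0)$.
\end{theorem}

In characteristic $3$ we write $\psi_2$ for the Hasse invariant.

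\begin{theorem}\label{three}
We have $\R_3(\overline{\FF}_3)=\bigl(\overline{\FF}_3[x_a]/(J)\bigr)^G$. For every $f\in\R_3(\FF_3)$ the form $\psi_2^2f$ lifts to $\ZZ$, and $\R_3(\FF_3)$ is the normalization of $\R_3(\ZZ)\otimes\FF_3$. Moreover
$$
\dim M_k(\FF_3)-\dim M_k(\CC)=\frac{c(k)}{233280}\,k^3+O(k^2)\,,
$$
where $c(k)=10,\,5,\,1$ for $k\equiv 0,\,2,\,10 \pmod{12}$ respectively, and $c(k)=0$ otherwise.
\end{theorem}

We do not obtain the exact generating functions in characteristics $2$ and $3$, nor a minimal set of generators in characteristic $p$.

The first step of the proof shows that Runge's hypersurface $J=0$ describes the forms of level $(2,4)$ in every odd characteristic. For $p>7$ this is all that Theorem~\ref{main} requires. For $p=3,5,7$ it identifies the obstruction to lifting with a cohomology group of $G$, which we study by restricting to the normalizer of a subgroup of order $p$.

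\section{Theta constants in odd characteristic}

We first recall the complex theory from \cite{Runge}. Let $V_g=V_1^{\otimes g}$ be the free $\ZZ[1/2,i]$-module with basis $x_a$, $a\in\FF_2^g$. Let $G_g\subset\GL(V_g)$ be generated by the diagonal matrices with entries $i^{a^tSa}$, for $S$ integral and symmetric, and by
$$
h=\frac{1+i}{2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}
$$
acting on any one tensor factor. This group is stable under transposition, and we let it act both on polynomials in the $x_a$ and on points. It contains the permutation matrices given by affine transformations of $\FF_2^g$. Its subgroup of scalars is $\mu_4$.

For $v=(v',v'')\in\FF_2^{2g}$ put $\pi_v(x_a)=(-1)^{a\cdot v''}x_{a+v'}$. The $\pi_v$ and $\mu_4$ generate a normal subgroup $E_g$ of order $2^{2g+2}$, the Heisenberg group. Conjugation on $E_g/\mu_4=\FF_2^{2g}$ identifies $G_g/E_g$ with $\Sp(2g,\FF_2)$. Thus $G_1$ and $G_2$ have orders $96$ and $46080$, and by Schur's lemma the normalizer of $E_g$ in $\GL(2^g,\CC)$ is $\CC^*G_g$. We put $G=G_3$.

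Substituting for $x_a$ the theta constant
$$
f_a(\tau)=\sum_{n\in\ZZ^g,\ n\equiv a\,(2)}e^{\pi i\, n^t\tau n/2}
$$
turns a homogeneous polynomial of degree $2k$, with $k$ even, into a modular form of weight $k$ on Igusa's group $\Gamma_g(2,4)$. The substitution is equivariant for an isomorphism $G_g/\mu_4\cong\Sp(2g,\ZZ)/\Gamma_g(2,4)$, and it is injective for $g\leq2$. Runge's theorem says that for $g=3$ it yields all complex modular forms of even weight on $\Gamma_3(2,4)$, and that the relations are the multiples of one $G$-invariant polynomial $J$ of degree $16$; see also \cite{FH}.

The polynomial $J$ is displayed in \cite[\S3]{RSSS}. It is a combination of eight orbit sums of monomials under the affine group of $\FF_2^3$, with the following exponents and coefficients:
$$
\begin{array}{c|c|c|c|c|c|c|c}
4^4&9\,1^7&4^2\,2^4&8\,2^4&6\,4\,2^3&5^2\,1^6&3^4\,1^4&2^8\\ \hline
1&-2&2&1&-1&4&-16&72
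\end{array}
$$
Here $4^4$ stands for the orbit of $(x_{000}x_{100}x_{010}x_{001})^4$. We use only two consequences.
\begin{enumerate}
\item[(J1)] As a polynomial in $x_0$, it has leading term $-2x_0^9\prod_{a\neq0}x_a$.
\item[(J2)] Setting all variables except $x_{000},x_{100},x_{010},x_{001}$ equal to zero turns $J$ into a monomial with coefficient $1$.
\end{enumerate}

Now let $p$ be odd. Put $K=\overline{\FF}_p$ and let $W$ be its ring of Witt vectors, with a chosen $i\in W$. By flat base change we may prove our theorems with $W$ and $K$ in place of $\ZZ$ and $\FF_p$. We put
$$
T=W[x_a:a\in\FF_2^3],\qquad B=T/(J),
$$
graded by the degree in the $x_a$, and write $T_K$ and $B_K$ for their reductions. By (J1) the ring $B$ is flat over $W$. There are no forms of odd weight over $W$ or $K$, since $-1$ acts on $L$ by $-1$.

\begin{proposition}\label{theta}
For every odd $p$ we have $\R_3(W)=B^G$ and $\R_3(K)=B_K^G$, with weight $k$ corresponding to degree $2k$.
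\end{proposition}

\begin{proof}
Let $Y$ be the moduli scheme over $W$ of principally polarized abelian threefolds with a symplectic level $4$ structure. We use the following facts from \cite[Ch.~IV, V]{FC}. The scheme $Y$ is smooth with geometrically irreducible fibres, and the $q$-expansion principle holds on it. It is open in the projective scheme $Y^*=\Proj\bigoplus_kH^0(Y,L^k)$, and its complement has dimension $3$ in each fibre.

Let $\Delta=\Gamma_3(2,4)/\pm\Gamma_3(4)$, a $2$-group. As the $f_a$ have integral Fourier coefficients, we get an equivariant homomorphism
\begin{equation}\label{level}
\bigoplus_{k\text{ even}}B_{2k}\longrightarrow\bigoplus_{k\text{ even}}H^0(Y,L^k)^{\Delta}\,.
\end{equation}
By Runge's theorem it is an isomorphism after inverting $p$. To see that it is an isomorphism, it suffices to show that it is injective modulo $p$.

The homogeneous relations between the Fourier series $f_a \bmod p$ generate a $G$-stable prime ideal $I\subset T_K$ containing $J$. Order the terms of a Fourier series by their size at $\tau=iy$, where $y$ is a generic real symmetric matrix close to the identity with negative entries off the diagonal. Then $f_0$ has leading term $1$. For the six vectors $a$ with one or two non-zero coordinates, $f_a$ has leading term $2e^{\pi i a^t\tau a/2}$. The six matrices $aa^t$ are linearly independent, so these seven series satisfy no homogeneous relation modulo $p$. Hence $I$ has height one.

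Write $I=(F)$ and $J=FF'$ in $T_K$. Both factors are $G$-invariant up to scalars. By (J1) their leading coefficients with respect to $x_0$ are monomials whose product is $-2\prod_{a\neq0}x_a$. Since $\GL(3,\FF_2)$ is transitive on the $a\neq0$, one of these monomials is constant. The corresponding factor, of degree $m$ say, contains $x_0^m$, and by translation it contains every $x_a^m$. But the substitution in (J2) turns each factor of $J$ into a monomial. So $m=0$ and $I=(J)$. Thus \eqref{level} is an isomorphism, and $\Proj B=Y^*/\Delta$.

Next we claim that $\Delta$ acts freely on $Y_K$ outside codimension $2$. A fixed point of a non-trivial element gives an automorphism $\alpha\neq\pm1$ of a polarized threefold that is trivial on the $2$-torsion. Then $\alpha^2$ is trivial on the $4$-torsion, so $\alpha^2=1$. As $p$ is odd, $\alpha$ has eigenvalues $\pm(1,1,-1)$ on the Lie algebra. It therefore has the eigenvalue $-1$ twice on the tangent space of $Y_K$, which proves the claim.

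The quotient of the free locus is thus an open subset $\Omega\subset\Proj B_K$ whose complement has codimension $\geq2$, and $L^2$ descends to $\mathcal O(4)$ on it. Since $Y_K$ is smooth and $B_K$ is Cohen--Macaulay, we find for even $k$
$$
H^0(Y_K,L^k)^{\Delta}=H^0(\Omega,\mathcal O(2k))=(B_K)_{2k}\,.
$$
Finally, over $W$ and over $K$ the stack $\A_3$ is the quotient stack of $Y$ by $\Sp(6,\ZZ/4)$. So the forms of level one are the invariants.
\end{proof}

Multiplication by $p$ on $B$ now gives an exact sequence of $B^G$-modules
\begin{equation}\label{obs}
0\to\R_3(W)\otimes K\to\R_3(K)\to H^1(G,B)[p]\to0\,.
\end{equation}

We shall need two explicit forms. Let $H\subset G$ be generated by $\mu_4$, the diagonal generators and the affine permutations. It is the inverse image of the Siegel parabolic subgroup of $\Sp(6,\FF_2)$, and has order $2^{17}\cdot3\cdot7$. The double cosets are $Hh_jH$ for $0\leq j\leq3$, where $h_j$ acts by $h$ on $j$ tensor factors, and $Hh_3H$ consists of $64$ cosets.

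The constant term of the modular form given by a polynomial is its value at $e_0=(1,0,\ldots,0)$. Let $u\in T_d^H$. Since $He_0=E_3e_0$, we have $u(ge_0)=u(h_je_0)$ for all $g\in Hh_jH$. If $u$ is divisible by $\prod_a x_a$, this value is zero for $j<3$, and so
$$
(\Tr_H^Gu)(e_0)=64\,\Bigl(\frac{1+i}{2}\Bigr)^{3d}\,u(1,\ldots,1)\,.
$$
It follows that, up to units of $W$, the traces
\begin{equation}\label{eis}
\Tr_H^G\Bigl(\prod_a x_a\Bigr)\quad\text{and}\quad\Tr_H^G\Bigl(\prod_a x_a\cdot\sum_a x_a^4\Bigr)
\end{equation}
are the unique forms $\psi_4$ and $\psi_6$ of weights $4$ and $6$ with constant term $1$.

\section{The proof of Theorem \ref{main} for $p\geq5$}

Let $p$ be odd and let $Q=\langle\sigma,\tau\rangle$ be the affine group of $\FF_p$. Here $\sigma$ is translation by $1$ and $\tau$ is multiplication by a primitive root $\rho$. The group $Q$ acts by permutations on
$$
U=\Bigl(\bigoplus_{j\in\FF_p}Wy_j\Bigr)\Big/\,W\sum_j y_j\,.
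$$

\begin{lemma}\label{lattice}
Let $\sigma'$ and $\tau'$ be automorphisms of a free $W$-module of rank $p-1$. Suppose that $\sigma'$ has characteristic polynomial $(X^p-1)/(X-1)$, that $\tau'$ has finite order prime to $p$, and that $\tau'\sigma'\tau'^{-1}=\sigma'^{\rho}$. Then the module can be identified with $U$ so that $\sigma'=\sigma$ and $\tau'=\lambda\tau$, where $\lambda$ is an eigenvalue of $\tau'$.
\end{lemma}

\begin{proof}
The module is free of rank one over the discrete valuation ring $W[\sigma']$. It has a $W$-basis of eigenvectors of $\tau'$, and one of these is a generator $y_0$. Put $y_j=\sigma'^jy_0$.
\end{proof}

We write $\hH$ for Tate cohomology. Let $\varepsilon:Q\to W^*$ be a character. Then $\hH^j(Q,\varepsilon)=K$ for $j$ in one even residue class modulo $2(p-1)$, and $\hH^j(Q,\varepsilon)=0$ for all other $j$. The class is $0$ for trivial $\varepsilon$, and it is $2$ if $p=3$ and $\varepsilon$ is the sign.

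The next lemma is a version for several copies of $U$ of a known calculation. For one copy compare Almkvist--Fossum \cite{AF} and the calculation of Hopkins and Miller presented in \cite{Nave}. In $\Sym(U^m)$ we denote by $N_b=\prod_jy_{j,b}$ the norm of $y_0$ in the $b$-th copy. It has degree $p$.

\begin{lemma}\label{koszul}
For $m\leq4$ the group $\hH^n(Q,\Sym^d(U^m)\otimes\varepsilon)$ has a filtration with graded pieces
$$
\hH^{n+r}(Q,\varepsilon)\otimes W[N_1,\ldots,N_m]_{d-r}\otimes{\textstyle\bigwedge^r}W^m\qquad(0\leq r\leq m)\,.
$$
It is compatible with signed permutations of the copies of $U$. The piece with $r=0$ is induced by the inclusion of $W[N_1,\ldots,N_m]$ in $\Sym(U^m)$.
\end{lemma}

\begin{proof}
The Koszul complex of the $m$ invariant linear forms $\sum_jy_{j,b}$ resolves $\Sym^d(U^m)$ by the modules $W[y_{j,b}]_{d-r}\otimes\bigwedge^rW^m$. The group $Q$ permutes the monomials in the $y_{j,b}$. Those fixed by $\sigma$ are the monomials in the $N_b$, and they are fixed by $Q$. The others have stabilizers of order prime to $p$ and span a projective $W[Q]$-module.

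So the displayed groups form the first page of a spectral sequence converging to the cohomology in question. The differential $d_s$ changes $r$ by $s$ and the degree of $\hH^*(Q,\varepsilon)$ by $s-1$. It can be non-zero only if $p$ divides $s$ and $2(p-1)$ divides $s-1$. This is impossible for $1\leq s\leq4$.
\end{proof}

\begin{proposition}\label{vanish}
For $p\geq5$ we have $H^n(G,T)=0$ for $1\leq n\leq5$.
\end{proposition}

\begin{proof}
For $p>7$ the order of $G$ is a unit. For $p=5$ and $p=7$ it suffices to prove the vanishing for a subgroup whose order is divisible by $p$, because such a subgroup has index prime to $p$.

Let $p=7$. We argue as for the permutation modules studied in \cite{Kemper2}. Take a non-abelian subgroup $D$ of order $21$ in $\GL(3,\FF_2)\subset G$. It permutes the monomials, and $T$ is the direct sum of a projective $W[D]$-module and the trivial module $W[x_0,\prod_{a\neq0}x_a]$. We have $H^n(D,W)=0$ unless $6$ divides $n$.

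Let $p=5$. The unitary reflections in the vectors
$$
(1,0,0,0),\quad(1,1,1,1),\quad(0,1,i,0),\quad(0,0,1,-1)
$$
lie in $G_2$, being conjugates of ${\rm diag}(1,1,1,-1)$. After normalization, consecutive vectors have hermitian product of absolute value $1/2$, and the other pairs are orthogonal. So these reflections generate $\mathfrak S_5$ in its reflection representation.

Apply Lemma~\ref{lattice} to a $5$-cycle $\sigma'$ and a $4$-cycle $\tau'$ normalizing it. Then $\lambda\in\mu_4$, so $\tau=\lambda^{-1}\tau'$ lies in $G_2$. We obtain an embedding $Q\subset G_2\subset G$ for which $V_2\otimes W=U$, and hence $T=\Sym(U^2)$. By Lemma~\ref{koszul}, the group $\hH^n(Q,T)$ vanishes unless $n+r\equiv0\pmod 8$ for some $r\in\{0,1,2\}$.
\end{proof}

Let $p\geq5$. The proposition and the sequence $0\to T\to T\to B\to0$ given by $J$ show that $H^1(G,B)=0$. By \eqref{obs} the reduction map is an isomorphism, and so the generating function is \eqref{tsu}.

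The proposition also gives $H^n(G,T_K)=0$ for $1\leq n\leq4$. The vanishing of $H^1(G,T)$ and $H^1(G,T_K)$ implies
$$
\R_3(W)=T^G/(J),\qquad\R_3(K)=T_K^G/(J)\,.
$$

We claim that $T_K^G$ is Cohen--Macaulay. For $p>7$ it is a direct summand of $T_K$, and the claim is standard. For $p=5,7$ we use a theorem of Fleischmann, Kemper and Shank \cite{FKS}: if a finite group $\Gamma$ with non-trivial Sylow $p$-subgroup $P$ acts linearly on a vector space $V$ in characteristic $p$, and $m$ is the least positive integer with $H^m(\Gamma,K[V])\neq0$, then
$$
\operatorname{depth}K[V]^{\Gamma}\geq\min\{\dim V^P+m+1,\ \dim V\}\,.
$$
In our case $\dim V=8$ and $m\geq5$. An element of order $p<8$ has at least two Jordan blocks, so $\dim V^P\geq2$. Hence the depth is $8$, as claimed.

Therefore $\R_3(K)=T_K^G/(J)$ is Cohen--Macaulay. It is a domain, and its generating function $\phi$ satisfies $\phi(1/t)=-t^{-4}\phi(t)$. A graded Cohen--Macaulay domain with such a functional equation is Gorenstein \cite[Thm.~4.4]{Stanley}.

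Finally, for a $\ZZ[1/6]$-algebra $\FF$ there is a universal coefficient sequence
$$
0\to M_k(\ZZ)\otimes\FF\to M_k(\FF)\to\operatorname{Tor}\bigl(H^1(\A_3\otimes\ZZ[1/6],L^k),\FF\bigr)\to0\,.
$$
The case $\FF=\FF_p$, for all $p\geq5$, shows that this $H^1$ is torsion free. So the last term always vanishes. This proves everything in Theorem~\ref{main} except the failure of (2) and (3) for $p=2,3$, which is shown in Section~6.

\section{The proof of Theorem \ref{cusp}}

Let $p\geq5$. Igusa's theorem \cite{Igusa}, see also \cite{Ichikawa}, gives for the forms of even weight in degree $2$
$$
\R_2^{\rm ev}(W)=W[\psi_4,\psi_6,\chi_{10},\chi_{12}]\,.
$$
Over $W$ and over $K$, the cusp forms of degree $3$ are the kernel of the Siegel operator $\Phi$. Split the variables as $x=(x_{b0})$ and $y=(x_{b1})$ with $b\in\FF_2^2$. Then $\Phi$ is restriction to the subspace $\Lambda_0=\{y=0\}$.

\begin{proposition}\label{siegel}
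The map $\Phi:\R_3(W)\to\R_2^{\rm ev}(W)$ is surjective in weight $k$ unless $(p,k)=(5,10)$. In that case its image is spanned by $\psi_4\psi_6$ and $5\chi_{10}$.
\end{proposition}

\begin{proof}
By \eqref{eis} the image contains $\psi_4$ and $\psi_6$. In weight $12$ we take the theta series of the Leech lattice and of the Niemeier lattices with root systems $A_1^{24}$ and $A_2^{12}$. In degree $2$, their Fourier coefficients at the Gram matrices $0$, $A_1\oplus0$ and $A_2$ are
$$
(1,0,0),\qquad(1,48,0),\qquad(1,72,144)\,.
$$
The determinant is a unit of $W$, and the forms of degree $2$ and weight $12$ make up a module of rank $3$. So $\chi_{12}$ lies in the image.

To treat $\chi_{10}$ we average products of theta constants, in the manner of \cite{Tsuyumine}. Call $n\in\FF_2^{2g}$ even or odd according to the parity of $n'\cdot n''$. The matrix $\pi_n$ is then symmetric or antisymmetric respectively. For even $n$ let $q_n$ be the quadratic form with matrix $\pi_n$; it corresponds to the square of the classical theta constant $\theta_n$. Since $\pi_n\pi_v=\pm\pi_{n+v}$, the form $q_n$ vanishes on the eigenspaces of $\pi_v$ whenever $n+v$ is odd.

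In degree $2$ the product $\chi=\prod_mq_m$ over the ten even $m$ is $G_2$-invariant and equals $\pm2^{12}\chi_{10}$. In degree $3$ consider
$$
w_{\epsilon}=\prod_m\bigl(q_m(x)+(-1)^{\epsilon_m}q_m(y)\bigr)\,,
$$
where $\epsilon_m\in\FF_2$, and either all $\epsilon_m$ are zero or exactly two are non-zero. The factors are the $q_n$ with $n=(m,(0,\epsilon_m))\in\FF_2^4\times\FF_2^2$.

The $G$-orbit of $\Lambda_0$ consists of the $126$ eigenspaces of the $\pi_v$ with $v\neq0$. Suppose that $w_\epsilon$ does not vanish on an eigenspace of $\pi_v$, where $v=(v_1,v_2)\in\FF_2^4\times\FF_2^2$. Then $m+v_1$ and $(0,\epsilon_m)+v_2$ have the same parity for all ten $m$. If $v_1\neq0$, the first parity divides the ten $m$ as $6+4$, while the second divides them as $10+0$ or $8+2$. So $v_1=0$. It follows that the eigenspace is $y=0$ or $x=0$, or else $\epsilon=0$ and it is $y=\pm x$.

The stabilizer of $\Lambda_0$ in $G$ has order $2^{16}\cdot3^2\cdot5=64\,|G_2|$. It acts on $\Lambda_0$ through $G_2$, because it acts by matrices of finite order over $\QQ(i)$ that normalize $E_2$. For $\epsilon\neq0$ we have $w_\epsilon(x,0)=w_\epsilon(0,x)=\chi(x)$, and therefore
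$$
\Phi\Bigl(\sum_{g\in G}w_\epsilon\circ g\Bigr)=2^{17}\cdot3^2\cdot5\cdot\chi\,.
$$
So $5\chi_{10}$ lies in the image. This finishes the proof for $p\geq7$.

Let $p=5$ and let $\varphi\in\R_2^{\rm ev}(W)$ have weight $k>0$. The four generators have been exhibited as $G_2$-invariant polynomials over $W$, so $\varphi$ is such a polynomial too. The polynomial $w_0(x,y)\varphi(x)$ is invariant under $G_2\subset G$. Put $\gamma=(1+i)/2$. Suitable elements of $G$ map $(x,0)$ to $(0,x)$ and to $(\gamma x,\pm\gamma x)$, and $w_0(\gamma x,\pm\gamma x)=-\chi(x)$. Hence
$$
\Phi\bigl(\Tr_{G_2}^G(w_0\varphi)\bigr)=64\,(1-2\gamma^{2k})\,\chi\varphi\,.
$$
As $\gamma^4=-1/4\equiv1\pmod 5$, the constant is a unit. Thus the image contains every monomial in the four generators, except possibly $\chi_{10}$.

It remains to see that $\chi_{10}$ is not in the image. We use the subgroup $Q\subset G_2$ from the proof of Proposition~\ref{vanish}. Let $\ell\subset K^4$ be the line fixed by $\sigma$. By Lemma~\ref{koszul}, every $F\in T^G$ is a polynomial in $N_1,N_2$ plus a trace $\sum_{g\in Q}gu$. On $\ell\otimes K^2$ such a trace vanishes, and $N_1$ and $N_2$ become fifth powers. So the restriction of $F$ to $\ell\otimes K^2$ is a fifth power.

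This restriction is therefore zero in degrees $8$, $12$ and $24$. In degree $20$ it is the fifth power of a binary quartic invariant under $G_1$. That quartic is zero as well, since $|G_1|$ is prime to $5$ and $G_1$ has no quartic invariant in characteristic $0$. So if $\chi_{10}$ were in the image, all four generators would vanish on $\ell$, and with them every $G_2$-invariant polynomial over $W$ of positive degree. But the product of the $G_2$-translates of a general linear form does not vanish on $\ell$.
\end{proof}

If $\Phi$ is surjective over $W$ in weight $k$, then its kernel commutes with reduction modulo $p$. In weight $10$ the module $M_{10}(W)$ has rank $2$ by \eqref{tsu}, so $\Phi$ is injective on it. For $p=5$ its cokernel is $K$, and so its reduction has a one-dimensional kernel. Since $M_k(K)=M_k(W)\otimes K$ by Section~3, Theorem~\ref{cusp} follows.

\section{The proof of Theorem \ref{three}}

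Let $p=3$. The first statement is Proposition~\ref{theta}.

A Sylow $3$-subgroup of $H$ is generated by the cyclic permutation $\kappa$ of the three tensor factors. It permutes the variables, so $H^1(\langle\kappa\rangle,T)=0$. Moreover $H^2(\langle\kappa\rangle,T)\cong\hH^0(\langle\kappa\rangle,T)$ is the polynomial ring over $K$ spanned by the monomials fixed by $\kappa$. By (J1) the class of $J$ in this domain is non-zero. Hence $H^1(\langle\kappa\rangle,B)=0$, and so $H^1(H,B)=0$.

By the projection formula every trace from $H$ to $G$ annihilates $H^1(G,B)$. By \eqref{eis} this applies to $\psi_4$. Now $\psi_4$ is the theta series of the $E_8$-lattice, which has an automorphism of order $3$ without non-zero fixed vectors. So its Fourier series is $1$ modulo $3$, and its reduction is $\psi_2^2$. By \eqref{obs} we get
$$
\psi_2^2\,\R_3(K)\subset\R_3(W)\otimes K\,.
$$
Thus $\R_3(K)$ is a finite birational extension of $\R_3(W)\otimes K$. It is normal, being the ring of sections of a line bundle on a smooth irreducible stack. This proves the second statement.

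By \eqref{obs} it remains to estimate $\dim H^1(G,B_{2k})[3]$ for even $k$. We first replace $G$ by a small subgroup.

Let $\sigma'\in G_1$ have order $3$. The normalizer of $\langle\sigma'\rangle$ in $G_1/\mu_4\cong\mathfrak S_4$ is isomorphic to $Q=\mathfrak S_3$. Let $\tau'\in G_1$ lift one of its transpositions. The square of the determinant is the sign character of $G_1/E_1\cong\mathfrak S_3$, as ${\rm diag}(1,i)$ shows. So in Lemma~\ref{lattice} we have $-\lambda^2=\det\tau'=\pm i$, that is, $\lambda^4=-1$. We embed $Q$ in $\overline G=G/\mu_4$ via the first tensor factor. Then for even $k$
$$
T_{2k}\cong\Sym^{2k}(U^4)\otimes{\rm sgn}^{k/2}\,.
$$

\begin{lemma}\label{small}
For even $k$ we have $\dim H^1(Q,B_{2k})=\frac{c(k)}{6}\,(2k/3)^3+O(k^2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{koszul}, the group $\hH^n(Q,T_{2k})$ has one graded piece for each $r\in\{0,\ldots,4\}$ with
$$
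r\equiv2k\pmod 3,\qquad n+r\equiv k\pmod 4\,.
$$
This piece has dimension $\binom4r\frac16(2k/3)^3+O(k^2)$.

For $n=0$ and $k=8$ only $r=4$ occurs. So $\hH^0(Q,T_{16})$ is the space of quartics in $N_1,\ldots,N_4$ over $K$, tensored with $\bigwedge^4W^4$. The class of $J$ is invariant under the signed permutations of the four copies of $U$, because these lie in $G_2$. Invariance under the sign changes forces the quartic to be a multiple of $N_1N_2N_3N_4$. A transposition then acts by $-1$. Hence the class of $J$ is zero, and multiplication by $J$ is zero on $\hH^*(Q,T)$.

We obtain an exact sequence
$$
0\to H^1(Q,T_{2k})\to H^1(Q,B_{2k})\to H^2(Q,T_{2k-16})\to0\,.
$$
Solving the congruences gives the following values of $r$, and none for the other classes of $k$:
$$
\begin{array}{c|ccc}
k\bmod12&0&2&10\\ \hline
H^1(Q,T_{2k})&3&1&-\\
H^2(Q,T_{2k-16})&2&0&4
\end{array}
$$
The sums of the $\binom4r$ in the three columns are $10$, $5$ and $1$.
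\end{proof}

To pass from $Q$ to $G$ we study the fixed points on $X=\Proj B$. Let $\ell\subset K^2$ be the line fixed by $\sigma$, and put $Z=\PP(\ell\otimes K^4)\cong\PP^3$. We have just seen that $J$ is a trace for $Q$, so $Z\subset X_K$.

\begin{lemma}\label{fixed}
The fixed locus in $X_K$ of an element of order $3$ of $\overline G$ is a translate of $Z$ or has dimension at most $2$. The stabilizer of $Z$ in $\overline G$ is $Q\times G_2/\mu_4$, and its pointwise stabilizer is $Q$.
\end{lemma}

\begin{proof}
Elements of order $3$ in $\Sp(6,\FF_2)$ are classified up to conjugacy by the dimension $4$, $2$ or $0$ of their fixed space in $\FF_2^6$. Since $E_3$ is a $2$-group, $\overline G$ also has three such classes. They are represented by $\sigma\otimes1\otimes1$, by $\kappa$, and by $\sigma\otimes\sigma\otimes\sigma$. The first has fixed locus $Z$. The second fixes a $\PP^3$, which by (J1) is not contained in $X_K$. The third has Jordan blocks of sizes $3,3,2$ on $K^8$, and so fixes a plane.

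No non-scalar element of $E_1$ preserves $\ell$. Otherwise its conjugates under $\sigma$ would do so as well, while $E_1$ acts irreducibly. Hence the stabilizer of $\ell$ in $G_1/\mu_4$ is $Q$, and the stabilizer of $Z$ in $E_3$ is $1\otimes E_2$.

An element of $G$ preserving $Z$ normalizes $1\otimes E_2$. So it maps into $\Sp(2,\FF_2)\times\Sp(4,\FF_2)$ and lies in $G_1\otimes G_2$. This gives the stabilizer. Finally $G_2/\mu_4$ acts faithfully on $Z$, because its normal subgroup $E_2/\mu_4$ does and is its own centralizer.
\end{proof}

Put $X'=X/Q$ and $X''=X/\overline G$, and let $Z'$ and $Z''$ be the reduced images of $Z$. Choose $e$ divisible by $24$ such that $\mathcal O(e)$ descends to an ample line bundle on $X''$, and fix $d$ divisible by $4$. The finitely generated graded modules
$$
\bigoplus_nH^1(Q,B_{d+ne})\quad\text{and}\quad\bigoplus_nH^1(\overline G,B_{d+ne})
$$
define coherent sheaves $\mathcal H'$ on $X'$ and $\mathcal H''$ on $X''$. For large $n$, the lengths of their graded pieces are given by the Hilbert polynomials of these sheaves. The sheaves are supported at points of the special fibre whose inertia group has order divisible by $3$. By Lemma~\ref{fixed}, the only possible three-dimensional components of the supports are $Z'$ and $Z''$.

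The inertia group in $\overline G$ of the generic point of $Z$ is $Q$. So over the strict henselization of $X''$ at the generic point of $Z''$, the scheme $X$ becomes a disjoint union of local schemes, permuted transitively by $\overline G$ with stabilizer $Q$. It follows that $X'\to X''$ is \'etale at the generic point of $Z'$, and that $Z'\to Z''$ has degree $|G_2/\mu_4|=11520$. By Shapiro's lemma, $\mathcal H''$ pulls back to $\mathcal H'$ at that point.

The two sheaves thus have the same generic length along $Z'$ and $Z''$, and $\mathcal H''$ is killed by $3$ at the generic point of $Z''$. Comparing leading coefficients of Hilbert polynomials, for each class of $d$ modulo $e$, gives
$$
\dim H^1(G,B_{2k})[3]=\frac{1}{11520}\dim H^1(Q,B_{2k})+O(k^2)\,.
$$
By Lemma~\ref{small} the right-hand side is $c(k)k^3/233280+O(k^2)$. This proves Theorem~\ref{three}.

\section{The proof of Theorem \ref{main} for $p=2$ and $p=3$}

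For these primes the Hasse invariant has weight $1$ or $2$. By \eqref{tsu} it does not lift, so (2) fails. To see that (3) fails we use a standard argument, which goes back to Fogarty \cite{Fogarty} and Kemper \cite{Kemper1}.

\begin{lemma}\label{depth}
Let a finite group $\Gamma$ act on a Cohen--Macaulay domain $C$ that is finite over the noetherian ring $C^\Gamma$. If $H^1(\Gamma,C)$ is non-zero and its support has codimension at least $3$, then $C^\Gamma$ is not Cohen--Macaulay.
\end{lemma}

\begin{proof}
Localize at a minimal prime $\mathfrak p\subset C^\Gamma$ of the support. Then $H^n_{\mathfrak p}(C)=0$ for $n\leq2$. So the spectral sequence with terms $H^a_{\mathfrak p}(H^b(\Gamma,C))$ converges to zero in degrees $\leq2$. Hence $H^2_{\mathfrak p}(C^\Gamma)\cong H^0_{\mathfrak p}(H^1(\Gamma,C))\neq0$, while $\mathfrak p$ has height at least $3$.
\end{proof}

Let $p=3$. By \eqref{obs} we have $H^1(G,B)\neq0$. This group is killed by a power of $3$, and $H^1(G,B)/3$ injects into $H^1(G,B_K)$. So $H^1(G,B_K)\neq0$. By Lemma~\ref{fixed} its support has dimension at most $4$, whereas $\Spec B_K$ has dimension $7$. Thus $\R_3(K)=B_K^G$ is not Cohen--Macaulay.

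Let $p=2$ and $K=\overline{\FF}_2$. The coarse moduli space of $\A_3\otimes K$ is open in $\Proj\R_3(K)$, and the Proj of a graded Cohen--Macaulay ring is Cohen--Macaulay. So it suffices to find one point where this coarse space is not Cohen--Macaulay. Take the Jacobian of the hyperelliptic curve of genus $3$
$$
y^2+y=x^3+\frac1x+\frac1{x+1}\,.
$$
An automorphism of this curve fixes $x=\infty$ and preserves the set $\{0,1\}$. So its automorphism group, which is also that of the polarized Jacobian, is cyclic of order $4$. It is generated by $\alpha(x,y)=(x+1,y+x+\omega)$ with $\omega^2+\omega=1$, and $\alpha^2=-1$ on the Jacobian.

The completed local ring of the coarse space is $C^\Gamma$, where $C=K[[t_1,\ldots,t_6]]$ is the deformation ring and $\Gamma=\langle\alpha\rangle/\pm1$ has order $2$. We have $H^1(\Gamma,C)\neq0$, because $K$ is a direct summand of the $\Gamma$-module $C$. The support of this group lies in the locus where $\alpha$ deforms.

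A point of that locus is the Jacobian of a smooth curve of $2$-rank at least $2$, and $-1$ is a square in its automorphism group. By Torelli's theorem the curve is hyperelliptic and $\alpha$ induces an involution of $\PP^1$, which we may take to be $x\mapsto x+1$. By the condition on the $2$-rank the curve has three or four branch points, and these are permuted by the involution. After a translation it is therefore given by $y^2+y=f$, with $f$ equal to
$$
ax^3+bx+\frac{c}{x}+\frac{c}{x+1}\qquad\text{or}\qquad\frac ax+\frac a{x+1}+\frac b{x+c}+\frac b{x+c+1}\,.
$$
So the locus has dimension at most $3$, and Lemma~\ref{depth} applies. The proof of Theorem~\ref{main} is complete.

\begin{remark}
The count of Section~5 can be compared with the known rings of lower degree, where there is no relation $J$. Lemma~\ref{koszul} with $m=1$ gives one form that does not lift in each weight $k\equiv2\pmod{12}$. This agrees with Deligne's ring $\FF_3[b_2,\Delta]$. With $m=2$, and $|G_1/\mu_4|=24$ in place of $11520$, it gives $k/18+O(1)$ such forms for $k\equiv2\pmod{12}$ and $O(1)$ for the other even $k$. This agrees with van der Geer's presentation of $\R_2^{\rm ev}(\FF_3)$ in \cite{vdG}, whose generating function exceeds that of $\R_2^{\rm ev}(\CC)$ by
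$$
\frac{t^2(1+t^{12})}{(1-t^{12})(1-t^{36})}\,.
$$
\end{remark}

\end{document}
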